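\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\sa{{\mathfrak a}}
\def\sb{{\mathfrak b}}
\def\e{\varepsilon}
\def\G{\Gamma}
\def\R{{\mathbb R}}
\def\H{{\mathbb H}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\SL}{SL}

\title{The normal distribution of modular symbols via horocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Petridis and Risager proved that modular symbols, ordered by the
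denominator of the cusp, are asymptotically Gaussian, also when the cusp
is confined to an interval. We give a short proof of their theorem for
every cofinite Fuchsian group and every pair of cusps, with the explicit
variance. It needs neither Eisenstein series nor transfer operators. One
averaging argument on closed horocycles turns the characteristic function
into an integral, and also shows that this integral nearly solves the
differential equation of the Gaussian.
\end{abstract}

\maketitle

\section{Introduction}

Modular symbols are the periods of a weight $2$ cusp form between cusps.
For $0\neq f\in S_2(\G)$ put $\alpha=\Re(f(z)dz)$. When $\G=\G_0(q)$ the
symbols in question are
\begin{equation*}
\langle r\rangle=2\pi i\int_{i\infty}^r\alpha,\qquad r\in\Q/\Z .
\end{equation*}
In their study of twisted $L$-values of elliptic curves, Mazur and Rubin
predicted that $\langle a/c\rangle$ behaves like a Gaussian variable with
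variance proportional to $\log c$, see \cite[Conj.~1.3]{PR}. The constant
of proportionality is the \emph{variance slope}
\begin{equation}\label{slope}
C_f=-\frac{16\pi^2\norm{f}^2}{\vol(\G\backslash\H)},\qquad
\norm{f}^2=\int_{\G\backslash\H}y^2\abs{f(z)}^2\,\frac{dx\,dy}{y^2}.
\end{equation}
It is negative because the symbols are purely imaginary, and we take
$\sqrt{C_f}=i\sqrt{\abs{C_f}}$. Petridis and Risager confirmed the
prediction in the following form.

\begin{theorem}\label{special}
Fix $d\mid q$ and an interval $I\subseteq\R/\Z$ of positive length. Choose
$a/c$ uniformly among the reduced fractions in $I$ with $(c,q)=d$ and
$1<c\le M$. As $M\to\infty$, the law of
$\langle a/c\rangle/\sqrt{C_f\log c}$ tends to the standard normal law.
\end{theorem}

This is \cite[Thm.~1.7]{PR}, where $q$ is squarefree and $C_f$ is written
in terms of $L(\sym^2f,1)$, see \eqref{symsquare}. Here $q$ is arbitrary.

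Theorem \ref{special} comes from a result about an arbitrary cofinite
Fuchsian group $\G$ with cusps. Let $\sa,\sb$ be two cusps, possibly equal,
with scaling matrices $\sigma_\sa,\sigma_\sb$. Let
$T_{\sa\sb}\subseteq\R/\Z$ consist of the points $r=a/c\bmod 1$ with
\begin{equation*}
\begin{pmatrix}a&*\\c&*\end{pmatrix}\in\sigma_\sa^{-1}\G\sigma_\sb,
\qquad c>0 .
\end{equation*}
The entry $c=c(r)$ is determined by $r$, see Section \ref{symbols}. Put
\begin{equation*}
T_{\sa\sb}(M)=\{r\in T_{\sa\sb}: c(r)\le M\},\qquad
\langle r\rangle_{\sa\sb}=2\pi i\int_\sb^{\sigma_\sa r}\alpha .
\end{equation*}
We ignore the finitely many $r$ with $c(r)\le1$ whenever we divide by
$\log c(r)$. The purpose of this paper is to give a simple proof of the
general distribution theorem \cite[Thm.~1.11]{PR}.

\begin{theorem}\label{general}
Let $0\ne f\in S_2(\G)$. For every interval $I\subseteq\R/\Z$ of positive
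length and all $-\infty\le A\le B\le\infty$,
\begin{equation*}
\lim_{M\to\infty}
\frac{\#\Big\{r\in T_{\sa\sb}(M)\cap I:\
A\le \dfrac{\langle r\rangle_{\sa\sb}}{\sqrt{C_f\log c(r)}}\le B\Big\}}
{\#(T_{\sa\sb}(M)\cap I)}
=\frac1{\sqrt{2\pi}}\int_A^Be^{-t^2/2}\,dt .
\end{equation*}
\end{theorem}

The idea is as follows. Take $\sa=\infty$ and let $u$ be an antiderivative
of $\alpha$. For small $\e$ the function $x\mapsto e^{i\e u(x+iy)}$ varies
slowly on the scale $y$. A slowly varying function is asymptotically
uncorrelated with any fixed automorphic function along a long closed
horocycle (Proposition \ref{key}). We use this twice. Applied to a function
that detects cusps, it replaces the sum over $T_{\sa\sb}(M)$ by an integral
at height $y=M^{-2}$. Applied to $y^2\abs{f}^2$, it turns the harmonicity
of $u$ into an ordinary differential equation for that integral.

\begin{remark}
The proof in \cite{PR} computes all moments from the meromorphic
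continuation of Goldfeld's twisted Eisenstein series. Nordentoft \cite{No}
extended it to higher weight. Constantinescu \cite{Co} simplified the
spectral method by following the lowest eigenvalue of a twisted Laplacian;
his paper treats hyperbolic $3$-space and notes that the argument applies to
$\H$ as well. A second approach uses transfer operators. It is due to
Lee--Sun \cite{LS} and Bettin--Drappeau \cite{BD} for arithmetic groups, and
to Bettin--Drappeau--Lee \cite{BDL} for general cofinite groups. Recently
Kim and Lee \cite{KL} treated a single denominator for newforms on
$\G_0(q)$, using bilinear estimates for Kloosterman sums.

Our argument involves no analytic continuation, perturbation theory,
spectral gap or symbolic coding, and it quotes no central limit theorem. Its
one substantial input is the classical mixing property \eqref{mixing},
without a rate, which does not involve $f$. Like \cite[Thm.~1.11]{PR}, and
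unlike \cite{Co,BDL}, it gives no speed of convergence. We recover the
leading behavior of the moments in Remark \ref{moments}, but we do not
reprove the separate results of \cite{PR} on the limit of the first moment
and on the variance shift.
\end{remark}

\begin{remark}
Several of the devices we combine are borrowed. Averaging along the flow
against an almost invariant weight is used by Venkatesh \cite[\S3]{Ve}.
Detecting Farey fractions on horocycles, in particular by vectors in a
triangle, appears in Marklof \cite{Ma} and Athreya--Cheung \cite{AC}.
Equation \eqref{ode} is a form of Hardy's identity, which underlies
Makarov's bounds for Bloch functions, see \cite[Thm.~8.9]{Po} and compare
\cite{Iv}. Proposition \ref{continuous} is a relative of the central limit
theorem for the geodesic flow, see e.g.\ Le Jan \cite{LJ}. Lemma
\ref{truncate} is the usual truncation of an additive twist at length $c^2$.
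It is pointed out in \cite{BDL}, where a study of the truncated sums at
random real points is announced. A comparison of rational with real points,
by a coupling, is one of the steps in \cite{KL}. Our contribution is the
observation that Proposition \ref{key} gives both the comparison and the
limit law.
\end{remark}

\begin{remark}
Section \ref{symbols} contains two elementary lemmas. In Section
\ref{equi} we prove Proposition \ref{key} and pass from sums to integrals.
In Section \ref{distribution} we evaluate the integrals and prove Theorem
\ref{general}. Theorem \ref{special} is deduced in Section \ref{hecke}.
\end{remark}

\section{Cusps and modular symbols}\label{symbols}

We regard $\G$ as a subgroup of $G=\SL_2(\R)$ containing $-1$, and write
\begin{equation*}
n_x=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
a_y=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix}.
\end{equation*}
A scaling matrix satisfies $\sigma_\sb\infty=\sb$, and the stabilizer of
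$\infty$ in $\sigma_\sb^{-1}\G\sigma_\sb$ is $\{\pm n_k:k\in\Z\}$.
Conjugating by $\sigma_\sa$, we may assume that $\sa=\infty$ and
$\sigma_\sa=1$. Then $T_{\sa\sb}=(\G\sb\cap\R)/\Z$, and we abbreviate
$T_{\sa\sb}(M)$ to $T(M)$. Implied constants may depend on $\G$, $\sb$
and $f$.

\subsection{Spacing of cusps}
Let $\Lambda\subset\R^2$ be the set of first columns of the matrices in
$\G\sigma_\sb$. It is $\G$-invariant.

\begin{lem}\label{spacing}
If $v,v'\in\Lambda$ and $v'\ne\pm v$, then $\abs{\det(v,v')}\ge1$.
\end{lem}

\begin{proof}
Let $v,v'$ be the first columns of $\tau,\tau'\in\G\sigma_\sb$. Then
$\det(v,v')$ is the lower left entry of
$\tau^{-1}\tau'\in\sigma_\sb^{-1}\G\sigma_\sb$. If it vanishes, then
$\tau'=\pm\tau n_k$ and $v'=\pm v$. Otherwise we apply Shimizu's lemma
\cite{Sh}: in a discrete subgroup of $G$ containing $n_1$, a nonzero lower
left entry has absolute value at least $1$.
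\end{proof}

It follows that bounded subsets of $\Lambda$ are finite. It also follows
that for $r\in\G\sb\cap\R$ there is exactly one $c=c(r)>0$ with
$(cr,c)^t\in\Lambda$.

\subsection{The antiderivative}
For $z\in\H$, or $z$ a cusp, let $u(z)=\int_\sb^z\alpha$. On $\H$ this is
the real part of a primitive of $f$, so it is harmonic. Since $f$ is
cuspidal, $u$ has period $1$ and
\begin{equation}\label{gradient}
\abs{\nabla u(z)}=\abs{f(z)}\ll 1/y,\qquad z=x+iy .
\end{equation}
Theorem \ref{general} is unchanged when $f$ is multiplied by a positive
number. Until Section \ref{hecke} we may therefore assume that
$\norm f^2=\frac12\vol(\G\backslash\H)$. Then $C_f=-8\pi^2$ and
\begin{equation}\label{normalized}
\frac{\langle r\rangle_{\sa\sb}}{\sqrt{C_f\log c(r)}}
=\frac{u(r)}{\sqrt{2\log c(r)}} .
\end{equation}

\begin{lem}\label{truncate}
Uniformly for $r\in T(M)$ we have $u(r)=u(r+iM^{-2})+O(1)$.
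\end{lem}

\begin{proof}
Write $r=\tau\infty$ with $\tau\in\G\sigma_\sb$, and let $a_\sb(n)$ be the
Fourier coefficients of $f$ at $\sb$. As $\alpha$ is $\G$-invariant,
\begin{equation*}
u(\tau z)-u(r)=\int_{i\infty}^z\sigma_\sb^*\alpha
=\Re\sum_{n\ge1}\frac{a_\sb(n)}{2\pi in}e^{2\pi inz}.
\end{equation*}
The right-hand side does not depend on $\tau$ and is bounded for
$\Im z\ge1$. Take $z=\tau^{-1}(r+iM^{-2})$, for which
$\Im z=M^2/c(r)^2\ge1$.
\end{proof}

\section{Equidistribution with slowly varying weights}\label{equi}

\subsection{Closed horocycles}
Let $m$ be the invariant probability measure on $X=\G\backslash G$, and
write $m(F)=\int_XF\,dm$. The action of $G$ on $X$ is mixing, see
\cite{HM} or \cite[Ch.~III]{BM}: for $F_1,F_2\in L^2(X)$,
\begin{equation}\label{mixing}
\int_XF_1(pg)F_2(p)\,dm(p)\to m(F_1)m(F_2)
\quad\text{as $g\to\infty$ in $G$}.
\end{equation}
We call a Borel function $F:X\to\C$ \emph{admissible} if it is bounded and
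its points of discontinuity form a null set. For $K>0$ put
\begin{equation*}
A_KF(p)=\frac1K\int_0^KF(pn_t)\,dt .
\end{equation*}
If $F$ is admissible, so is $A_KF$. Indeed, by Fubini's theorem almost every
$p$ has the property that $F$ is continuous at $pn_t$ for almost every $t$,
and $A_KF$ is continuous at such $p$ by bounded convergence.

The next lemma consists of two classical facts, due to Hedlund and to Sarnak
\cite{Sa}. For completeness we recall how they follow from \eqref{mixing}.
The second part uses Margulis's thickening argument, as in \cite{EM}.

\begin{lem}\label{classical}
Let $F$ be admissible.
\begin{enumerate}
\item[(i)] If $m(F)=0$, then $\norm{A_KF}_{L^2}\to0$ as $K\to\infty$.
\item[(ii)] We have $\int_0^1F(n_xa_y)\,dx\to m(F)$ as $y\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By \eqref{mixing} and bounded convergence,
\begin{equation*}
\norm{A_KF}_{L^2}^2=\int_0^1\!\!\int_0^1
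\big\langle F(\,\cdot\,n_{K(\theta-\theta')}),F\big\rangle
\,d\theta\,d\theta'\to0 .
\end{equation*}

(ii) All the measures involved have mass $1$, so by the portmanteau theorem
we may assume $F\in C_c(X)$. Let $P$ be the group of lower triangular
matrices in $G$, and let $\rho(b)\,db$ be a smooth probability measure on
$P$ supported near $1$. The map $(x,b)\mapsto n_xb$ is a local
diffeomorphism, so it carries $dx\,\rho(b)\,db$ on $[0,1]\times P$ to a
measure on $X$ with bounded density. By \eqref{mixing},
\begin{equation*}
\int_P\int_0^1F(n_xba_y)\,dx\,\rho(b)\,db\to m(F).
\end{equation*}
Now $n_xba_y=n_xa_yb'$, where $b'$ is $b$ with its lower left entry
multiplied by $y$. Since $F$ is uniformly continuous, shrinking the support
of $\rho$ makes the double integral as close as we wish to
$\int_0^1F(n_xa_y)\,dx$, for all $y\le1$ at once.
\end{proof}

We now insert a weight, which is allowed to depend on $y$.

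\begin{prop}\label{key}
Fix an admissible $F$. Uniformly for $y>0$ and $w\in C^1(\R/\Z)$ with
$\abs w\le1$, we have
\begin{equation*}
\int_0^1w(x)F(n_xa_y)\,dx=m(F)\int_0^1w(x)\,dx+o(1)
\quad\text{as } y\,(1+\norm{w'}_\infty)\to0 .
\end{equation*}
\end{prop}

\begin{proof}
We may assume $m(F)=0$. Since $n_xa_yn_t=n_{x+ty}a_y$, periodicity gives
\begin{equation*}
\int_0^1w(x)F(n_xa_yn_t)\,dx=\int_0^1w(x-ty)F(n_xa_y)\,dx .
\end{equation*}
Averaging over $0\le t\le K$, we obtain
\begin{equation*}
\abs{\int_0^1w(x)F(n_xa_y)\,dx}
\le\int_0^1\abs{A_KF(n_xa_y)}dx+Ky\norm{w'}_\infty\sup\abs F .
\end{equation*}
For fixed $K$ the right-hand side tends to
$m(\abs{A_KF})\le\norm{A_KF}_{L^2}$, by Lemma \ref{classical}(ii). This is
arbitrarily small for large $K$, by Lemma \ref{classical}(i).
\end{proof}

\subsection{From sums over cusps to integrals}

\begin{cor}\label{sums}
We have $\#T(M)\le M^2$. Moreover, there is a constant $\kappa>0$ such that,
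uniformly for $w\in C^1(\R/\Z)$ with $\abs w\le1$,
\begin{equation*}
\frac1{M^2}\sum_{r\in T(M)}w(r)=\kappa\int_0^1w(x)\,dx+o(1)
\quad\text{as } M^{-2}(1+\norm{w'}_\infty)\to0 .
\end{equation*}
\end{cor}

\begin{proof}
Consider the triangle $D=\{(v_1,v_2)^t:0\le v_1<v_2\le1\}$ and the function
\begin{equation*}
N(g)=\#(g^{-1}\Lambda\cap D)
\end{equation*}
on $X$. Two vectors in $D$ are never opposite, and their determinant is less
than $1$ in absolute value. Hence $N\le1$ by Lemma \ref{spacing}. As bounded
subsets of $\Lambda$ are finite, $N$ is constant near $g$ unless
$g^{-1}\Lambda$ meets the boundary of $D$, and this happens only on a null
set. So $N$ is admissible. It equals $1$ on a nonempty open set, because $G$
is transitive on $\R^2\setminus\{0\}$. Thus $\kappa=m(N)$ is positive.

Put $y=M^{-2}$. The vector
\begin{equation*}
(n_xa_y)^{-1}\begin{pmatrix}cr\\c\end{pmatrix}
=\frac cM\begin{pmatrix}(r-x)/y\\1\end{pmatrix}
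\end{equation*}
lies in $D$ exactly when $0<c\le M$ and $r-y<x\le r$. Vectors of $\Lambda$
with second coordinate $0$ do not contribute to $N(n_xa_y)$. Therefore
\begin{equation}\label{unfold}
\int_0^1w(x)N(n_xa_y)\,dx=\sum_{r\in T(M)}\int_{r-y}^rw(x)\,dx .
\end{equation}
Taking $w=1$ shows that $y\,\#T(M)\le1$. Consequently the right-hand side of
\eqref{unfold} is $y\sum_{r\in T(M)}w(r)+O(y\norm{w'}_\infty)$. Now apply
Proposition \ref{key} to the left-hand side.
\end{proof}

\section{Distribution results}\label{distribution}

Fix $t\in\R$ and $h\in C^1(\R/\Z)$ with $\abs h\le1$. Implied constants may
now depend on these as well. For real $\e$ with $\abs\e\le1$ put
$E(z)=e^{i\e u(z)}$. By \eqref{gradient} and the harmonicity of $u$,
\begin{equation}\label{E}
\abs{E_x}+\abs{E_y}\ll\abs\e/y,\qquad E_{xx}+E_{yy}=-\e^2\abs f^2E .
\end{equation}
In particular the weight
\begin{equation}\label{weight}
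w(x)=h(x)E(x+iy)\quad\text{satisfies}\quad
y\,(1+\norm{w'}_\infty)\ll y+\abs\e .
\end{equation}
So the results of Section \ref{equi} apply to it whenever $y$ and $\e$ both
tend to $0$, at any relative speed.

\subsection{The characteristic function on a horocycle}

\begin{prop}\label{continuous}
As $S\to\infty$,
\begin{equation*}
\int_0^1h(x)\exp\Big(\frac{it\,u(x+ie^{-S})}{\sqrt S}\Big)dx
\to e^{-t^2/2}\int_0^1h(x)\,dx .
\end{equation*}
\end{prop}

\begin{proof}
For $s\ge0$ and $y=e^{-s}$ define
\begin{equation*}
\phi(s)=\int_0^1h(x)E(x+iy)\,dx,\qquad \psi(s)=\phi(s)+\phi'(s).
\end{equation*}
Since $d/ds=-y\,\partial/\partial y$, the bound in \eqref{E} gives
$\psi=\phi+O(\abs\e)$. The identity in \eqref{E} and an integration by parts
give
\begin{equation}\label{ode}
\psi'(s)=y^2\int_0^1hE_{yy}\,dx
=-\e^2\int_0^1hE\,y^2\abs f^2dx+y^2\int_0^1h'E_x\,dx .
\end{equation}
The last term is $O(\abs\e e^{-s})$.

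The function $y^2\abs{f(z)}^2$ is $\G$-invariant, bounded and continuous.
Through $z=gi$ it defines an admissible function on $X$, and its mean is
$\norm f^2/\vol(\G\backslash\H)=1/2$. As $n_xa_yi=x+iy$, Proposition
\ref{key} with the weight \eqref{weight} shows that
\begin{equation*}
\eta(s,\e):=\frac12\psi(s)-\int_0^1hE\,y^2\abs f^2dx\to0
\quad\text{as }(s,\e)\to(\infty,0).
\end{equation*}
Also, $\eta$ is bounded for $s\ge0$ and $\abs\e\le1$. Equation \eqref{ode}
now reads
\begin{equation*}
\psi'(s)+\frac{\e^2}2\psi(s)=\e^2\eta(s,\e)+O(\abs\e e^{-s}).
\end{equation*}
Take $\e=t/\sqrt S$, multiply by $e^{\e^2s/2}$, and integrate over
$0\le s\le S$. The multiplier is at most $e^{t^2/2}$, so
\begin{equation*}
e^{t^2/2}\psi(S)-\psi(0)\ll
\int_0^1\big|\eta(\theta S,t/\sqrt S)\big|\,d\theta+\frac1{\sqrt S}.
\end{equation*}
This tends to $0$ by bounded convergence. It remains to note that
$\psi(S)=\phi(S)+O(\abs\e)$, and that $\psi(0)=\int_0^1h\,dx+O(\abs\e)$
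because $u(x+i)$ is bounded.
\end{proof}

\subsection{Normal distribution}

\begin{proof}[Proof of Theorem \ref{general}]
Put $S=2\log M$ and $\e=t/\sqrt S$, and let $w$ be the weight \eqref{weight}
at height $y=e^{-S}=M^{-2}$. By Lemma \ref{truncate} we have
$h(r)e^{i\e u(r)}=w(r)+O(\abs\e)$ on $T(M)$. Corollary \ref{sums} and
Proposition \ref{continuous} therefore give
\begin{equation}\label{characteristic}
\frac1{M^2}\sum_{r\in T(M)}h(r)\exp\Big(\frac{it\,u(r)}{\sqrt{2\log M}}\Big)
\to\kappa\,e^{-t^2/2}\int_0^1h(x)\,dx .
\end{equation}

The same holds for $h=1_I$. To see this, choose $C^1$ functions with
$0\le h_-\le1_I\le h_+\le1$ and $\int_0^1(h_+-h_-)\,dx\le\delta$. Replacing
$1_I$ by $h_-$ changes each side of \eqref{characteristic} by at most
$\kappa\delta+o(1)$, by Corollary \ref{sums} for $h_+-h_-$, and $\delta>0$
is arbitrary.

The case $t=0$ says that $\#(T(M)\cap I)\sim\kappa\abs IM^2$. Dividing by
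this, we find that for $r$ uniform in $T(M)\cap I$ the characteristic
function of $u(r)/\sqrt{2\log M}$ tends to $e^{-t^2/2}$. By L\'evy's
continuity theorem its law tends to the standard normal law.

Finally, at most $M^2/(\log M)^2$ points have $c(r)\le M/\log M$, and on the
rest of $T(M)$ the ratio $\log c(r)/\log M$ tends to $1$ uniformly. So
$u(r)/\sqrt{2\log c(r)}$ has the same limit law. In view of
\eqref{normalized}, this is the theorem.
\end{proof}

\begin{remark}\label{moments}
The moments of $u(r)/\sqrt{2\log M}$ on $T(M)\cap I$ also converge to those
of the Gaussian. Let $J(s)=\int_0^1\cosh(\e u(x+ie^{-s}))\,dx$ with
$\e=S^{-1/2}$. The computation in \eqref{ode} gives $J'\ll\e J$ and
$(J+J')'\ll\e^2J$. For large $S$, then, $J+J'$ is comparable to $J$ and has
logarithmic derivative $O(1/S)$. Hence $J(S)\ll J(0)\ll1$. The arcs
$(r-y,r]$ in \eqref{unfold} are disjoint, since $N\le1$. On each of them
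$u(x+iy)=u(r)+O(1)$, by \eqref{gradient} and Lemma \ref{truncate}. Thus
\begin{equation*}
\frac1{M^2}\sum_{r\in T(M)}\cosh\Big(\frac{u(r)}{\sqrt{2\log M}}\Big)
\ll J(S)\ll1,
\end{equation*}
so every power of $u(r)/\sqrt{2\log M}$ is uniformly integrable.
\end{remark}

\section{Results for Hecke congruence groups}\label{hecke}

\begin{proof}[Proof of Theorem \ref{special}]
The group $\G_0(q)$ has finitely many orbits on $\Q\cup\{\infty\}$. Write
the points in lowest terms as $a/c$, with $\infty=1/0$. Then $(c,q)$ is
constant on each orbit. Hence the fractions modulo $1$ with $(c,q)=d$ form a
finite disjoint union of sets $T_{\infty\sb}$.

Fix one such $\sb$, of width $\ell$. We may take $\sigma_\sb=\tau a_\ell$
with $\tau\in\SL_2(\Z)$. Every vector of $\Lambda$ is then $\sqrt\ell$ times
a primitive integer vector, so for $r=a/c\in T_{\infty\sb}$ we have
\begin{equation*}
c(r)=c\sqrt\ell,\qquad
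\langle r\rangle_{\infty\sb}=\langle r\rangle+2\pi i\int_\sb^{i\infty}\alpha .
\end{equation*}
Apply Theorem \ref{general} with $M\sqrt\ell$ in place of $M$. Adding a
constant to the symbol, or to $C_f\log c$, does not affect the limit law,
since $c\to\infty$ in probability. So $\langle a/c\rangle/\sqrt{C_f\log c}$
is asymptotically standard normal on each of the finitely many sets
$T_{\infty\sb}\cap I$, and hence on their union.
\end{proof}

\begin{remark}
Let $q$ be squarefree and let $f$ be a normalized newform. The classical
Rankin--Selberg formula for the Petersson norm, see \cite[Lemma~2.5]{ILS},
reads $\norm f^2=qL(\sym^2f,1)/(8\pi^3)$, where $1$ is the edge of the
critical strip. Since
$\vol(\G_0(q)\backslash\H)=\frac\pi3q\prod_{p\mid q}(1+p^{-1})$, the slope
\eqref{slope} becomes
\begin{equation}\label{symsquare}
C_f=-\frac6{\pi^2}\prod_{p\mid q}(1+p^{-1})^{-1}L(\sym^2f,1).
\end{equation}
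This is the constant predicted by Mazur and Rubin and used in
\cite[Thm.~1.7]{PR}.
\end{remark}

\begin{thebibliography}{BDL26}

\bibitem[AC14]{AC} J.~S. Athreya and Y.~Cheung, \emph{A Poincar\'e section
for the horocycle flow on the space of lattices}, Int. Math. Res. Not.
(2014), no.~10, 2643--2690.

\bibitem[BM00]{BM} M.~B. Bekka and M.~Mayer, \emph{Ergodic theory and
topological dynamics of group actions on homogeneous spaces}, London Math.
Soc. Lecture Note Ser. 269, Cambridge Univ. Press, 2000.

\bibitem[BD22]{BD} S.~Bettin and S.~Drappeau, \emph{Limit laws for rational
continued fractions and value distribution of quantum modular forms}, Proc.
Lond. Math. Soc. 125 (2022), 1377--1425.

\bibitem[BDL26]{BDL} S.~Bettin, S.~Drappeau and J.~Lee, \emph{Central values
of additive twists of automorphic $L$-series}, arXiv:2610.42008.

\bibitem[Con22]{Co} P.~Constantinescu, \emph{Distribution of modular symbols
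in $\mathbb H^3$}, Int. Math. Res. Not. (2022); arXiv:2005.07629.

\bibitem[EM93]{EM} A.~Eskin and C.~McMullen, \emph{Mixing, counting, and
equidistribution in Lie groups}, Duke Math. J. 71 (1993), 181--209.

\bibitem[HM79]{HM} R.~E. Howe and C.~C. Moore, \emph{Asymptotic properties
of unitary representations}, J. Funct. Anal. 32 (1979), 72--96.

\bibitem[Ivr16]{Iv} O.~Ivrii, \emph{On Makarov's principle in conformal
mapping}, arXiv:1604.05619.

\bibitem[ILS00]{ILS} H.~Iwaniec, W.~Luo and P.~Sarnak, \emph{Low lying zeros
of families of $L$-functions}, Publ. Math. IH\'ES 91 (2000), 55--131.

\bibitem[KL26]{KL} T.~Kim and J.~Lee, \emph{Fixed denominator central limit
theorems}, arXiv:2612.32020.

\bibitem[LJ94]{LJ} Y.~Le Jan, \emph{The central limit theorem for the
geodesic flow on noncompact manifolds of constant negative curvature}, Duke
Math. J. 74 (1994), 159--175.

\bibitem[LS25]{LS} J.~Lee and H.-S. Sun, \emph{Dynamics of continued
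fractions and distribution of modular symbols}, J. Eur. Math. Soc. (2025),
DOI 10.4171/JEMS/1665.

\bibitem[Mar10]{Ma} J.~Marklof, \emph{Horospheres and Farey fractions},
Contemp. Math. 532 (2010), 97--106.

\bibitem[Nor21]{No} A.~C. Nordentoft, \emph{Central values of additive
twists of cuspidal $L$-functions}, J. Reine Angew. Math. 776 (2021),
255--293.

\bibitem[PR18]{PR} Y.~N. Petridis and M.~S. Risager, \emph{Arithmetic
statistics of modular symbols}, Invent. Math. 212 (2018), 997--1053;
arXiv:1703.09526.

\bibitem[Pom92]{Po} Ch.~Pommerenke, \emph{Boundary behaviour of conformal
maps}, Grundlehren Math. Wiss. 299, Springer, 1992.

\bibitem[Sar81]{Sa} P.~Sarnak, \emph{Asymptotic behavior of periodic orbits
of the horocycle flow and Eisenstein series}, Comm. Pure Appl. Math. 34
(1981), 719--739.

\bibitem[Shi63]{Sh} H.~Shimizu, \emph{On discontinuous groups operating on
the product of the upper half planes}, Ann. of Math. 77 (1963), 33--71.

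\bibitem[Ven10]{Ve} A.~Venkatesh, \emph{Sparse equidistribution problems,
period bounds and subconvexity}, Ann. of Math. 172 (2010), 989--1094.

\end{thebibliography}

\end{document}
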